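\documentclass[letterpaper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{evt}{Erd\H{o}s--Vaaler Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
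\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Erd\H{o}s--Vaaler Theorem with restricted numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study approximation by reduced fractions $a/n$ whose numerators lie in an arbitrary set $A\subset\NN$, with an arbitrary, not necessarily monotonic, error function $\Psi(n)\ll n^{-2}$. We show that the number of solutions is an explicit main term, built from a few characters $x^{i\tau}$, plus an error of square-root size in mean square. No density, regularity or sieve hypothesis is placed on the numerators or the denominators. It follows that the Duffin--Schaeffer law holds in this range whenever $A$ has no bias toward the characters $a^{i\tau}$ with $|\tau|\leq n^2$. This gives a two-sided form of Erd\H{o}s's theorem (1970) on continued fraction convergents. A counterexample shows that the exponent $2$ in the range of $\tau$ cannot be lowered.
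\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Suppose we are given a function $\Psi:\NN\to\RR_{\geq0}$ and, for each $n$, a set $P_n\subset[n]:=\{1,\dots,n\}$ of permitted numerators. Put $f(n):=\#P_n$ and
\[
W^P(\Psi):=\Big\{x\in[0,1]:\Big|x-\frac an\Big|<\Psi(n)\text{ for infinitely many }n\in\NN,\ a\in P_n\Big\}.
\]
If $\sum f(n)\Psi(n)$ converges, then the Lebesgue measure $\lambda(W^P(\Psi))$ is zero. A basic problem is to decide for which $P$ divergence forces full measure. Duffin and Schaeffer~\cite{DS} conjectured that it does when $P_n$ is the set $[n]'$ of numerators coprime to $n$. The following case of their conjecture is the one that governs continued fractions.

\begin{evt}[\cite{Erdos}, 1970; \cite{Vaaler}, 1978]
Let $P_n=[n]'$ and $\Psi(n)\ll n^{-2}$. If $\sum\varphi(n)\Psi(n)=\infty$, then $\lambda(W^P(\Psi))=1$.
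\end{evt}

The full conjecture is now a theorem of Koukoulopoulos and Maynard~\cite{KM}, with quantitative forms in~\cite{ABH,KMY}. Since $\Psi$ may vanish wherever we like, these results allow any set of \emph{denominators}.

Restrictions on the \emph{numerators} are less well understood. Ram\'irez~\cite{Ramirez} chose the sets $P_n$ at random, so that chance would supply the independence needed for a converse to the Borel--Cantelli Lemma. He obtained Khintchine-type theorems for monotonic $\Psi$ and asked when monotonicity can be dropped; see also~\cite{KR}. The closest deterministic work is Harman's (see~\cite{HarmanIV} and~\cite[Chapter~6]{Harman}). Under regularity assumptions, he treats particular sets that are accessible to sieves, such as the primes, and general pairs of sets of which one has positive lower density. Numerators subject to congruence conditions are treated in~\cite{Adiceam}.

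In this paper the numerators come from a fixed set $A\subset\NN$. From now on,
\[
P_n=A\cap[n]',
\]
and we write $W^A(\Psi)$ for $W^P(\Psi)$. If $A$ has density zero and no arithmetic structure, the usual overlap estimates are of no use, since forgetting the condition $a\in A$ loses the square of the density. There is also a real obstruction. If $a^{i\tau}$ and $n^{i\tau}$ are close to $1$ for all available numerators and denominators, then only those $x$ with $x^{i\tau}$ close to $1$ can be approximated. We prove that in the Erd\H{o}s--Vaaler range all obstructions come from these characters.

\begin{definition*}[Unbiased sets]
The set $A$ is \emph{unbiased} if there are a function $\eps(n)\to0$ and a set $\mathcal E\subset\NN$ with $\sum_{n\in\mathcal E}1/n<\infty$ such that, for every $C\geq1$,
\begin{equation}\label{eq:unbiased}
\sum_{\substack{a\in A,\ a\leq X\\(a,n)=1}}a^{i\tau}
=\frac{f(n)}{n}\,\frac{X^{1+i\tau}}{1+i\tau}
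+O_C\left(\frac{\eps(n)f(n)}{(1+|\tau|)^{2/3}}+\frac{n}{(\log n)^5}\right)
\end{equation}
uniformly for $2\leq n\notin\mathcal E$, $n/C\leq X\leq Cn$ and $|\tau|\leq n^2$.
\end{definition*}

\begin{theorem}\label{thm:law}
Let $A$ be unbiased. Then for every $\Psi:\NN\to\RR_{\geq0}$ with $\Psi(n)\ll n^{-2}$,
\[
\lambda\big(W^A(\Psi)\big)=
\begin{cases}
1&\text{if }\sum_n f(n)\Psi(n)=\infty,\\
0&\text{if }\sum_n f(n)\Psi(n)<\infty.
\end{cases}
\]
If the series diverges and $\eps(n)\ll(\log\log n)^{-2}$, then for almost every $x\in[0,1]$,
\[
\#\Big\{(a,n):n\leq N,\ a\in P_n,\ \Big|x-\frac an\Big|<\Psi(n)\Big\}\sim2\sum_{n\leq N}f(n)\Psi(n).
\]
\end{theorem}

\begin{remark}
Condition~\eqref{eq:unbiased} involves only linear sums over $A$. No information about pairs of elements is assumed. The set $\NN$ is unbiased by~\eqref{eq:vdc2} below, so Theorem~\ref{thm:law} contains the Erd\H{o}s--Vaaler Theorem. The primes are unbiased, with $\eps(n)=1/\log n$, by the Vinogradov--Korobov zero-free region.
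\end{remark}

A reduced fraction within $1/(2n^2)$ of $x$ is a convergent of $x$, and every convergent is within $1/n^2$. We therefore get the following.

\begin{corollary}
Let $A$ be unbiased and let $B\subset\NN$ be arbitrary. If $\sum_{n\in B}f(n)/n^2$ diverges, then almost every $x\in[0,1]$ has infinitely many convergents with numerator in $A$ and denominator in $B$. If it converges, then almost no $x$ does.
\end{corollary}

Theorem~\ref{thm:law} comes from a result in which $A$ is completely arbitrary. Fix $C\geq2$. For $k\geq1$, let $\cF_k$ be the set of reduced fractions $a/n$ with
\[
2^k\leq n<2^{k+1},\qquad a\in A,\qquad 2^k/C<a\leq C2^k.
\]
Define
\[
F_k(x):=\#\Big\{\frac an\in\cF_k:\Big|x-\frac an\Big|<\Psi(n)\Big\},\qquad
\mu_k:=\sum_{a/n\in\cF_k}2\Psi(n),
\]
so that $\mu_k$ is the integral of $F_k$. The bias of the block $\cF_k$ is recorded by
\[
D_k(\tau):=\sum_{a/n\in\cF_k}2\Psi(n)\Big(\frac an\Big)^{i\tau-1}.
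\]
Its \emph{major arcs}, and the main term that they predict for $F_k$, are
\[
\fM_k:=\{|\tau|\leq4^k:|D_k(\tau)|>k^{-4}\},\qquad
M_k(x):=\frac1{2\pi}\int_{\fM_k}D_k(\tau)x^{-i\tau}\,d\tau.
\]
Our main result says that this prediction is always correct.

\begin{theorem}\label{thm:main}
Let $A\subset\NN$ be any set, and let $0\leq\Psi(n)\leq Cn^{-2}$. Then $\lambda(\fM_k)\ll k^4$, and for every $K\geq1$,
\[
\int_{1/C}^{C}\Big|\sum_{k\leq K}\big(F_k(x)-M_k(x)\big)\Big|^2dx\ll1+\sum_{k\leq K}\mu_k.
\]
The implied constants depend only on $C$.
\end{theorem}

Thus, once a set of frequencies of measure $O((\log n)^4)$ has been accounted for at each scale, the variance is bounded as it would be for independent events.

\begin{remark}
We must correlate two blocks $\cF_j$ and $\cF_k$ however close $j$ and $k$ are. For nearby blocks we show, in \S\ref{sec:cluster}, that a sparse set of fractions of product type cannot cluster. This uses the spectral gap of Hecke operators and the bound of Duke, Friedlander and Iwaniec~\cite{DFI} for Kloosterman fractions. For distant blocks we use, in \S\ref{sec:few}, the iteration over ranges of primes invented by Matom\"aki and Radziwi\l\l~\cite{MR}. Their argument factors a multiplicative function. Our coefficients are arbitrary, so we use a singular value decomposition instead, together with a mean value theorem whose main term does not grow with the rank. Using small prime factors and the Cauchy--Schwarz inequality to remove an unknown coefficient goes back to Daboussi and K\'atai~\cite{Katai}.
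\end{remark}

It may be surprising that frequencies as large as $n^2$ appear in a condition on integers of size $n$. They are needed.

\begin{theorem}\label{thm:counter}
There are a set $A$, with $f(n)\sim\varphi(n)/\log\log n$, and a function $\Psi(n)\in\{0,n^{-2}\}$ with the following properties. For each $\delta>0$, the estimate~\eqref{eq:unbiased} holds in the range $|\tau|\leq n^{2-\delta}$, with $\mathcal E=\emptyset$ and $\eps(n)=1/\log n$. Nevertheless $\sum f(n)\Psi(n)=\infty$ and $\lambda(W^A(\Psi))=0$.
\end{theorem}

We use the bound $\Psi(n)\ll n^{-2}$ throughout, and we do not know what happens without it.

\begin{question}
Is there a condition on linear sums over $A$ under which the zero--full law of Theorem~\ref{thm:law} holds for every $\Psi$?
\end{question}

\section{Notation}\label{sec:notation}

The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meanings, $p$ is always a prime, and $e(x)=e^{2\pi ix}$. The letter $c$ denotes a positive constant that may change from line to line.

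In \S\S\ref{sec:tools}--\ref{sec:few} we work at a single scale. We fix $C_0\geq2$, on which implied constants may depend. The number $N$ is large, and
\[
2\leq H\leq\exp\big(2(\log N)^{9/10}\big),\qquad T:=N^2/H,\qquad z:=(\log N)^2.
\]
The functions $\alpha,\beta:\NN\to[0,1]$ are supported on $[N/C_0,C_0N]$, and
\[
D(\tau):=\frac1{N^2}\sum_{(a,b)=1}\alpha(a)\beta(b)\Big(\frac ab\Big)^{i\tau},\qquad
\mu:=D(0),\qquad\mu_*:=\mu+\frac1z.
\]

A \emph{weight} is a function $\omega$ from the coprime pairs in $[N/C_0,C_0N]^2$ to $[0,1]$. An example is $\alpha\beta:(a,b)\mapsto\alpha(a)\beta(b)$. The mass and local density of a weight are
\[
|\omega|:=\frac1{N^2}\sum\omega(a,b),\qquad
\rho_\omega(u):=\frac1H\sum_{|\log(a/b)-u|\leq1/T}\omega(a,b).
\]
The points $\log(a/b)$ are $\gg N^{-2}$ apart, so $\rho_\omega\ll1$. Also $\int\rho_\omega=2|\omega|$.

The \emph{smooth part} of an integer is its largest divisor composed of primes $p\leq z$. For integers $s$ composed of such primes we put
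\[
\PP(s):=\frac1s\prod_{p\leq z}\Big(1-\frac1p\Big)\asymp\frac1{s\log z},\qquad
\ta(s):=\frac1{N\PP(s)}\sum_{a\text{ has smooth part }s}\alpha(a),
\]
and we define $\tb$ likewise. Note that $\PP$ is a probability measure. Only $O(N^2/z)$ pairs $(a,b)$ share a prime factor exceeding $z$, so
\begin{equation}\label{eq:patterns}
\sum_{(s,t)=1}\PP(s)\PP(t)\ta(s)\tb(t)\ll\mu_*.
\end{equation}
Rankin's trick gives
\begin{equation}\label{eq:rankin}
\sum_{s>Y}\frac1s\leq Y^{-1/4}\prod_{p\leq z}(1-p^{-3/4})^{-1}\leq Y^{-1/4}\exp\big(O(\sqrt{\log N})\big).
\end{equation}

\section{Proof of Theorem~\ref{thm:law}}

Here we assume Theorem~\ref{thm:main}. The point is that for an unbiased set, $M_k$ is nearly constant.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The convergence case is the Borel--Cantelli Lemma, so suppose that the series diverges. Since $\sum_{n\in\mathcal E}n\Psi(n)<\infty$, we may assume that $\Psi$ vanishes on $\mathcal E$. Fix $J=[\xi,1-\xi]$ with $0<\xi<1/2$, and take $C\geq4/\xi$ with $\Psi(n)\leq Cn^{-2}$. For $x\in J$ and large $k$, the number $F_k(x)$ counts exactly the solutions with $2^k\leq n<2^{k+1}$ and $a\in P_n$. With $n$ running over this block, put
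\[
\nu_k:=\sum_n2f(n)\Psi(n)\ll1,\qquad\eps_k:=\frac1k+\max_n\eps(n),\qquad V_K:=\sum_{k\leq K}\nu_k.
\]

Partial summation in~\eqref{eq:unbiased} gives, for $|\tau|\leq4^k$,
\begin{equation}\label{eq:model}
D_k(\tau)=D_k^0(\tau)+O\big(\eps_k\nu_k(1+|\tau|)^{-2/3}+k^{-5}\big),
\end{equation}
where
\[
D_k^0(\tau):=\sum_n2f(n)\Psi(n)\int_{2^k/(Cn)}^{C2^k/n}x^{i\tau-1}\,dx\ll\frac{\nu_k}{1+|\tau|}.
\]
This is the Mellin transform of a step function that equals $\nu_k$ on $J$. Taking $\tau=0$ shows that $\mu_k\ll\nu_k+k^{-5}$.

Let $k$ be large. On $\fM_k$, \eqref{eq:model} forces $k^{-4}\ll\nu_k(1+|\tau|)^{-2/3}$, so the term $k^{-5}$ can be dropped there. Off $\fM_k$ we have
\[
D_k^0(\tau)\ll\min(k^{-4},|\tau|^{-1})+\eps_k\nu_k(1+|\tau|)^{-2/3}.
\]
By Plancherel's theorem,
\begin{equation}\label{eq:flat}
\|M_k-\nu_k\|_{L^2(J)}\ll\|D_k\one_{\fM_k}-D_k^0\|_{L^2(\RR)}\ll\eps_k\nu_k+k^{-2}.
\end{equation}
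With Theorem~\ref{thm:main}, this gives $\|\sum_{k\leq K}F_k-V_K\|_{L^2(J)}=o(V_K)$. Hence $\sum_kF_k=\infty$ almost everywhere on $J$. Letting $\xi\to0$ proves the first assertion.

Suppose now that $\eps(n)\ll(\log\log n)^{-2}$. Since $V_k\ll k$, we have $\eps_k\ll(\log(2+V_k))^{-2}$. By~\eqref{eq:flat}, the series $\sum_k|M_k-\nu_k|/(1+V_k)$ converges almost everywhere on $J$. Kronecker's Lemma then gives $\sum_{k\leq K}M_k\sim V_K$ almost everywhere.

Let $K_m$ be the least $K$ with $V_K\geq m^2$. Theorem~\ref{thm:main}, Chebyshev's inequality and the Borel--Cantelli Lemma give $\sum_{k\leq K_m}(F_k-M_k)=o(m^2)$ almost everywhere on $J$. The counting function is increasing and $V_{K_{m+1}}\sim V_{K_m}$, so the asymptotic formula follows.
\end{proof}

\section{Mean values and determinant equations}\label{sec:tools}

This section collects the analytic tools. The standard ones can be found in~\cite{IK}, and for Selberg's upper bound sieve we refer to~\cite{HR}.

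Gallagher's Lemma~\cite{Gallagher} states that for a finite sum with coefficients in a Hilbert space,
\begin{equation}\label{eq:gallagher}
\int_{-T}^T\Big\|\sum_vc_ve^{i\tau v}\Big\|^2d\tau\ll T^2\int_\RR\Big\|\sum_{|v-u|\leq1/T}c_v\Big\|^2du.
\end{equation}
In particular, $\int_{-T}^T|D|^2\ll\|\rho_{\alpha\beta}\|_2^2$. If the frequencies $v$ are $\delta$-separated, then for any interval $I$,
\begin{equation}\label{eq:mvt}
\int_I\Big|\sum_vc_ve^{i\tau v}\Big|^2d\tau\ll\big(\lambda(I)+\delta^{-1}\big)\sum_v|c_v|^2.
\end{equation}
So $\int_I|D|^2\ll\mu$ whenever $\lambda(I)\ll N^2$.

Suppose next that $|\gamma(m,b)|\leq w(m)$, where $\gamma$ is supported on coprime pairs with $b\asymp m$. Then
\begin{equation}\label{eq:mvt2}
\int_{-T}^T\Big|\sum\gamma(m,b)\Big(\frac mb\Big)^{i\tau}\Big|^2d\tau\ll\Big(\sum_mmw(m)\Big)^2+T\sum_mmw(m)^2.
\end{equation}
This follows on expanding the right side of~\eqref{eq:gallagher}. Indeed, for fixed $m,m'$, the number $mb'-m'b$ is a multiple of $g=(m,m')$ and takes each value $O(g)$ times. So there are $O(mm'/T)$ pairs $b,b'$ with $0<|mb'-m'b|\ll mm'/T$.

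By van der Corput's estimates, for each $B$ there is a $c>0$ with
\begin{equation}\label{eq:vdc}
\sum_{m\leq X}m^{i\tau}=\frac{X^{1+i\tau}}{1+i\tau}+O(X^{1-c})\qquad(|\tau|\leq X^B).
\end{equation}
M\"obius inversion and the divisor bound then give
\begin{equation}\label{eq:vdc2}
\sum_{a\leq X,\ (a,n)=1}a^{i\tau}=\frac{\varphi(n)}n\,\frac{X^{1+i\tau}}{1+i\tau}+O(n^{1-c})\qquad(X\ll n,\ |\tau|\leq n^5).
\end{equation}

The next lemma is an inequality of Hal\'asz--Montgomery type.

\begin{lemma}\label{lem:halasz}
There is an absolute $\eps_0>0$ such that $\int_\cV|D|\ll\mu_*^{1/2}$ for every measurable $\cV\subset[-N^4,N^4]$ with $\lambda(\cV)\ll N^{\eps_0}$.
\end{lemma}

\begin{proof}
Let $N^{1/2}\leq X\leq N$, and let $\xi$ be supported on integers in $[X/C_0,C_0X]$ with smooth part $1$. We claim that
\begin{equation}\label{eq:bessel}
\int_\cV\Big|\sum_m\xi(m)m^{i\tau}\Big|^2d\tau\ll\frac X{\log z}\sum_m|\xi(m)|^2.
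\end{equation}
Majorize the support by $w(m/X)\nu(m)$, where $w$ is a smooth bump on $(0,\infty)$ and $\nu$ is Selberg's sieve weight of level $z^2$. By~\eqref{eq:vdc},
\[
\mathcal K(\tau):=\sum_mw(m/X)\nu(m)m^{i\tau}\ll\frac X{(1+|\tau|)^2\log z}+X^{1-c}\qquad(|\tau|\leq2N^4).
\]
By duality and Schur's test, the best constant in~\eqref{eq:bessel} is at most $\sup_{\tau\in\cV}\int_\cV|\mathcal K(\tau-\tau')|\,d\tau'$. This proves the claim if $\eps_0$ is small.

Now sort $a,b$ by their smooth parts $s,t$, and apply M\"obius inversion to the rest of the coprimality condition. We obtain
\[
|D(\tau)|\leq\sum_d\sum_{(s,t)=1}|A_{ds}(\tau)B_{dt}(\tau)|,\qquad
A_{ds}(\tau):=\frac1N\sum_m\alpha(dsm)m^{i\tau}.
\]
Here $d$ and $m$ have smooth part $1$, and $B_{dt}$ is defined in the same way from $\beta$. Each term is $O(1/(d^2st))$. By~\eqref{eq:rankin}, the terms with $\max(d,s,t)>N^{1/4}$ total $O(N^{-1/20})$, which is acceptable.

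For the other terms, \eqref{eq:bessel} gives $\int_\cV|A_s|^2\ll\PP(s)^2\ta(s)$. Together with the sieve bound for the number of $m$, it also gives $\int_\cV|A_{ds}|^2\ll\PP(s)^2/d^2$. Their contribution to the integral is therefore
\[
\ll\sum_{(s,t)=1}\PP(s)\PP(t)\big(\ta(s)\tb(t)\big)^{1/2}+\sum_{d>z}\frac1{d^2}\ll\mu_*^{1/2},
\]
by the Cauchy--Schwarz inequality and~\eqref{eq:patterns}.
\end{proof}

Duke, Friedlander and Iwaniec~\cite{DFI} proved that for integers $l\neq0$ and arbitrary coefficients supported on $u\in[U/2,U]$ and $v\in[V/2,V]$,
\begin{equation}\label{eq:dfi}
\sum_{(u,v)=1}\xi_u\eta_v\,e\Big(\frac{l\bar v}u\Big)\ll_\eps\|\xi\|_2\|\eta\|_2\,(|l|+UV)^{3/8}(U+V)^{11/48+\eps},
\end{equation}
where $v\bar v\equiv1\pmod u$. We need a variant of their application to determinant equations~\cite{DFIdet}.

\begin{lemma}\label{lem:det}
Let $2\leq Z\leq N$, and let $h$ be an integer with $0<|h|\leq Z$. Let $|\xi_n|,|\eta_{n'}|\leq1$ be supported on $[N/Z,NZ]$. Suppose that $W(b,n,n')$ is bounded by $1$, vanishes for $|b|>NZ$, and has Lipschitz constant at most $Z/N$. Then, with $g=(n,n')$,
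\[
\sum_{n,n'}\xi_n\eta_{n'}\Bigg(\sum_{\substack{b\in\ZZ\\bn'\equiv h\ (\mathrm{mod}\ n)}}W(b,n,n')-\one_{g\mid h}\,\frac gn\int_\RR W(b,n,n')\,db\Bigg)\ll Z^{O(1)}N^{2-1/250}.
\]
\end{lemma}

\begin{proof}
Both terms vanish unless $g\mid h$. Fix such a $g$, and write $n=gu$, $n'=gv$. The sum over $b$ is the value at $\vartheta=(h/g)\bar v/u$ of
\[
\Phi(\vartheta,n,n'):=\sum_{i\in\ZZ}W\Big(\frac ng(\vartheta+i),n,n'\Big).
\]
This function has period $1$ in $\vartheta$, and its mean is the subtracted term. Its size, and its Lipschitz constant in $(\vartheta,n/N,n'/N)$, are $\ll Z^{O(1)}$.

Let $\Delta=N^{1/200}$. Cut the ranges of $n,n'$ into intervals of length $N/\Delta$, and freeze the last two arguments of $\Phi$ on each box. Then replace $\Phi$ by its Fej\'er mean of degree $\lfloor\Delta\rfloor$. The total error is $\ll Z^{O(1)}N^2\Delta^{-1}\log\Delta$. The nonzero frequencies leave $\ll Z^{O(1)}\Delta^3$ sums of the form~\eqref{eq:dfi}, and each is $\ll Z^{O(1)}N^{2-1/48+\eps}$.
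\end{proof}

\section{Sparse sets of fractions do not cluster}\label{sec:cluster}

We have seen that $\int_{-T}^T|D|^2\ll\mu$. In this section we improve that bound when $\mu$ is small and $H$ is large.

Let $\cM$ be the set of integer matrices $M=\left(\begin{smallmatrix}a&a'\\b&b'\end{smallmatrix}\right)$ with entries in $[N/C_0,C_0N]$, primitive columns, and $0<\det M\leq C_1H$. Here $C_1$ is large in terms of $C_0$. Expanding the square shows that every weight satisfies
\begin{equation}\label{eq:expand}
\|\rho_\omega\|_2^2\ll\frac{|\omega|}H+\frac1{N^2H}\sum_{M\in\cM}\omega(a,b)\omega(a',b').
\end{equation}
A \emph{cell} is an interval $[i/T,(i+1)/T)$, $i\in\ZZ$, that meets $[C_0^{-2},C_0^2]$. If $E$ is a union of cells, then $E^*$ denotes its neighborhood of radius $O(1/T)$, with a sufficiently large constant. The first lemma says that the column direction and the row direction of a matrix in $\cM$ are nearly independent.

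\begin{lemma}\label{lem:hecke}
Let $E,E'$ be unions of cells, each of measure at most $\epsilon$. Then
\[
\#\{M\in\cM:a/b\in E,\ b'/b\in E'\}\ll N^2H\big(\epsilon^2+H^{-1/4}\epsilon\big).
\]
\end{lemma}

\begin{proof}
Let $G=\mathrm{SL}_2(\RR)$ and $\Gamma=\mathrm{SL}_2(\ZZ)$. The integer matrices of determinant $h\geq1$ form $\sigma(h)=\sum_{d\mid h}d$ cosets $M\Gamma$. The Hecke operator
\[
\mathcal T_h\Phi(g\Gamma)=\frac1{\sigma(h)}\sum_{M\Gamma}\Phi\big(gh^{-1/2}M\Gamma\big)
\]
has norm $\ll h^{-1/2+7/64+\eps}\ll h^{-1/4}$ on the functions of mean zero in $L^2(G/\Gamma)$; see~\cite{COU,GM,Kim}.

Put $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $w(t)=\left(\begin{smallmatrix}0&-1/t\\t&0\end{smallmatrix}\right)$. Fix $h\leq C_1H$, and let $t_0=N/\sqrt h$ and $w_0=w(t_0)$. Note that $t_0^{-2}\ll1/T$. Let $\mathcal B_1$ be a compact neighborhood of the identity in the group of lower triangular matrices in $G$ with positive diagonal. Let $\mathcal B_2$ be a sufficiently large compact subset of that group. Define
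\[
\Omega_1=\{lu(-x):l\in\mathcal B_1,\ x\in E^*\},\qquad
\Omega_2=\{lu(y):l\in\mathcal B_2,\ y\in E'^*\}.
\]
These sets have Haar measure $O(\epsilon)$ and lie in a fixed compact set. Hence the $\Gamma$-periodizations $\Phi_1,\Phi_2$ of $\one_{\Omega_1}$ and $\one_{w_0\Omega_2}$ are bounded, and have integrals $O(\epsilon)$.

Let $M$ be one of the matrices being counted, with determinant $h$. Then
\[
h^{-1/2}M=u(x)w(t)u(y),\qquad x=a/b,\quad y=b'/b,\quad t=b/\sqrt h\asymp t_0.
\]
Take $g=lu(r-x)$ with $l\in\mathcal B_1$ and $|r|\leq t_0^{-2}$. Such $g$ lie in $\Omega_1$ and fill a set of measure $\gg h/N^2$. We have
\[
w_0^{-1}gh^{-1/2}M=(w_0^{-1}lw_0)\,(w_0^{-1}u(r)w_0)\,(w_0^{-1}w(t))\,u(y).
\]
The first factor is upper triangular, with diagonal entries $\asymp1$ and corner entry $O(t_0^{-2})$. The second is lower unipotent and bounded. The third is $\operatorname{diag}(t/t_0,t_0/t)$. So the product of these three is $l'u(r')$ with $l'\in\mathcal B_2$ and $r'\ll t_0^{-2}$, and hence $gh^{-1/2}M\in w_0\Omega_2$.

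The number of such $M$ is therefore
\begin{align*}
\ll\frac{N^2}h\int_{\Omega_1}\sum_{\det M=h}\one_{w_0\Omega_2}(gh^{-1/2}M)\,dg
&=\frac{N^2\sigma(h)}h\langle\Phi_1,\mathcal T_h\Phi_2\rangle\\
&\ll\frac{N^2\sigma(h)}h\big(\epsilon^2+h^{-1/4}\epsilon\big).
\end{align*}
Summing over $h$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:product}
If $\delta=N^{-2}\sum_a\alpha(a)\sum_b\beta(b)$, then $\|\rho_{\alpha\beta}\|_2^2\ll\delta(\delta+1/H)^{1/8}$.
\end{lemma}

\begin{proof}
For $M\in\cM$, both $a/b-a'/b'$ and $a'/a-b'/b$ are $O(1/T)$. For a cell $I$, put
\[
m(I)=\sum_{a/b\in I^*}\alpha(a)\beta(b),\qquad
m'(I)=\Big(\sum_{a'/a\in I^*}\alpha(a)\alpha(a')\sum_{b'/b\in I^*}\beta(b)\beta(b')\Big)^{1/2}.
\]
Then $\sum_Im(I)\ll\delta N^2$, and $\sum_Im'(I)\ll\delta N^2$ by the Cauchy--Schwarz inequality. Let $\eta>0$. Let $E$ be the union of the cells with $m(I)>\eta H$, and let $E'$ be the union of those with $m'(I)>\eta H$. Both have measure $O(\delta/\eta)$.

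Consider the sum over $M$ in~\eqref{eq:expand}. The matrices with $a/b\notin E$ contribute at most $\eta H\delta N^2$. Those with $b'/b\notin E'$ contribute at most $\sum_{I\not\subset E'}m'(I)^2\ll\eta H\delta N^2$. Lemma~\ref{lem:hecke} counts the rest. Thus
\[
\|\rho_{\alpha\beta}\|_2^2\ll\frac\delta H+\eta\delta+\frac{\delta^2}{\eta^2}+\frac\delta{\eta H^{1/4}}.
\]
Take $\eta=(\delta+1/H)^{1/8}$.
\end{proof}

The density $\delta$ ignores coprimality, so it can be far larger than $\mu$. To replace it by $\mu_*$ we shall sort the integers by their smooth parts. Write $\varpi(n)=(n/\varphi(n))^2$ and $Y=\exp((\log N)^{9/10})$.

\begin{lemma}\label{lem:patterns}
Suppose that $C_1H\leq z$ and $s,t,s',t'\leq Y$. The sum of $\beta(b)\beta(b')$ over those $M\in\cM$ for which $a,b,a',b'$ have smooth parts $s,t,s',t'$ is
\[
\ll N^2H\,V(s,t)V(s',t')+N^{2-c},\qquad V(s,t):=\PP(s)\PP(t)\varpi(s)\varpi(t)\tb(t).
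\]
The same holds with the roles of the two rows exchanged.
\end{lemma}

\begin{proof}
Fix the determinant $h\leq z$. Let $w$ be a Lipschitz bump on $(0,\infty)$ that equals $1$ on $[1/C_0,C_0]$. Consider the solutions of
\[
sa_0b'-s'a_0'b=h
\]
in which $b,b'$ have smooth parts $t,t'$, each weighted by $w(sa_0/N)\beta(b)\beta(b')$. We sift the product $a_0a_0'$ by the primes $p\leq z$ with $p\nmid2hss'tt'$.

Let $d\leq z^2$ be a squarefree product of such primes. None of them divides both $a_0$ and $a_0'$. So if $d\mid a_0a_0'$, then $d_1\mid a_0$ and $d_2\mid a_0'$ for exactly one factorization $d=d_1d_2$. For each factorization, apply Lemma~\ref{lem:det} to the variable $a_0/d_1$, with $n=s'd_2b$, $n'=sd_1b'$ and $Z=N^{o(1)}$.

Put $g_0=(s't,st')$. Since $h\leq z$, the condition $(n,n')\mid h$ says that $g_0\mid h$ and $(b/t,b'/t')=1$. In that case $(n,n')=g_0$. Each factorization therefore has total weight $\mathcal X/d+O(N^{2-c})$, where
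\[
\mathcal X=\one_{g_0\mid h}\,\frac{g_0N\int w}{ss'}\sum_{(b/t,b'/t')=1}\frac{\beta(b)\beta(b')}b
\ll\one_{g_0\mid h}\,\frac{g_0N^2}{ss'}\PP(t)\tb(t)\PP(t')\tb(t').
\]
This is a sieve problem with local densities $2/p$. By Selberg's sieve, the weight that survives is
\[
\ll\frac{\mathcal X}{(\log z)^2}\,\varpi(s)\varpi(t)\varpi(s')\varpi(t')\varpi(h/g_0)+N^{2-c}.
\]
Finally, $g_0\sum\varpi(h/g_0)\ll H$, where the sum is over the multiples $h\leq C_1H$ of $g_0$. The sign of $h$ played no part, so the rows may be exchanged.
\end{proof}

\begin{proposition}[No clustering]\label{prop:cluster}
We have
\[
\int_{-T}^T|D(\tau)|^2\,d\tau\ll\mu_*\Big(\mu_*+\frac1H\Big)^{1/64}.
\]
\end{proposition}

\begin{proof}
Decreasing $H$ increases the integral, and $\mu_*\geq1/z$. So we may assume that $C_1H\leq z$. We may also assume that $\zeta:=\mu_*+1/H\leq1$. Put $K=\zeta^{-1/32}$. We bound $\|\rho_{\alpha\beta}\|_2$ by splitting the weight according to the smooth parts $(s,t)$ of $(a,b)$. By~\eqref{eq:rankin}, the part with $\max(s,t)>Y$ has mass $O(z^{-2})$, and so it contributes $O(\mu_*)$. From now on $s,t\leq Y$.

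List the values of $s$ in increasing order of $\ta(s)$. Cut the list greedily into $O(K)$ consecutive groups $S_i$, each of which is a single element or has $\PP(S_i)\leq1/K$. Let $l_i$ and $u_i$ be the least and greatest values of $\ta$ on $S_i$. On the product set
\[
S_i\times\{t:u_i\tb(t)\leq K\mu_*\},
\]
Lemma~\ref{lem:product} applies with $\delta\leq K\mu_*$. Together these product sets contribute
\[
\ll K(K\mu_*)^{1/2}(K\zeta)^{1/16}\ll\mu_*^{1/2}\zeta^{1/128}.
\]

Let $\cZ$ be the set of coprime pairs $(s,t)$ that remain. We claim that $(\PP\otimes\PP)(\cZ)\ll1/K$. The coprime pairs with $\ta(s)\tb(t)>K\mu_*$ have measure $O(1/K)$, by~\eqref{eq:patterns}. Any other pair in $\cZ$ has $s\in S_i$ with $l_i\tb(t)\leq K\mu_*<u_i\tb(t)$. For a given $t$ there is at most one such $i$, because $u_i\leq l_{i+1}$. That $S_i$ is not a single element, so $\PP(S_i)\leq1/K$. This proves the claim.

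Let $\cZ_1$ be the part of $\cZ$ on which $\tb(t)\leq\ta(s)$. We have $\sum_s\PP(s)\varpi(s)^4\ll1$, so H\"older's inequality and~\eqref{eq:patterns} give
\[
\sum_{\cZ_1}V(s,t)\leq\sum_\cZ\PP(s)\PP(t)\varpi(s)\varpi(t)\big(\ta(s)\tb(t)\big)^{1/2}\ll\mu_*^{1/2}K^{-1/4}.
\]
Let $\omega_1$ be the corresponding part of the weight. Use~\eqref{eq:expand}, bound $\alpha$ by $1$, and apply Lemma~\ref{lem:patterns}. This gives
\[
\|\rho_{\omega_1}\|_2^2\ll\mu/H+\mu_*K^{-1/2}+Y^4N^{-c}\ll\mu_*\zeta^{1/64}.
\]
The set $\cZ\setminus\cZ_1$ is treated in the same way, with the rows exchanged.
\end{proof}

\section{Concentration on few frequencies}\label{sec:few}

In this section we show that if every numerator has a small prime factor, then almost all of $\int_{-T}^T|D|^2$ comes from a very small set of $\tau$. We also bound the local density of the fractions in which neither numerator nor denominator has such a factor.

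For $r\geq1$, an \emph{$r$-system of length $X$} is a finite family of vectors $v(m)\in\RR^q$, with $q\leq2r$, such that
\[
\|v(m)\|^2\leq2r\qquad\text{and}\qquad\sum_mv(m)v(m)^*\leq X\cdot\mathrm{Id}.
\]
What matters in the next lemma is that the first term of the bound does not depend on $r$ or $r'$.

\begin{lemma}\label{lem:vector}
Let $P,P'\geq2$ and $X=N/P$. Let $d(m)$ be an $r$-system of length $X$, indexed by the integers in $[X/(2C_0),C_0X]$. Let $c'(p)$ be an $r'$-system of length $P'$, indexed by the primes in $(P',2P']$. Put
\[
R(\tau)=\frac1{XN}\sum_{(m,b)=1}d(m)\beta(b)\Big(\frac mb\Big)^{i\tau},\qquad
Q'(\tau)=\Big\|\frac1{P'}\sum_pc'(p)p^{i\tau}\Big\|^2.
\]
If $\ell\geq0$ is an integer and $\log\big(Pr(P'r')^\ell\big)\ll(\log N)^{9/10}$, then
\[
\int_{-T}^TQ'(\tau)^\ell\|R(\tau)\|^2\,d\tau\leq O(1)^{\ell+1}\,\ell!\left(1+\frac{Pr^3}H\Big(\frac{r'^3}{P'}\Big)^\ell\right).
\]
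\end{lemma}

\begin{proof}
In this proof, $\lesssim$ hides a factor $O(1)^{\ell+1}$. To each tuple $\iota=(p_1,\dots,p_\ell,m)$ attach
\[
n=p_1\cdots p_\ell m,\qquad v=c'(p_1)\otimes\dots\otimes c'(p_\ell)\otimes d(m).
\]
Put $U=P'^\ell X$, $\Lambda=2r(2r')^\ell$ and $K=UN/T=HP'^\ell/P$. There are $O(U)$ tuples, and
\[
U\ll n\lesssim U,\qquad\|v\|^2\leq\Lambda,\qquad\sum_\iota vv^*\leq U\cdot\mathrm{Id}.
\]
The quantities $U/N$, $\Lambda$ and $K$, and their reciprocals, are all at most $N^{o(1)}$. We must show that the integral is $\lesssim1+\ell!\Lambda^3/K$.

Let $y_1=6C_0^2N/U$ and $\Delta=2y_1/T$. Let $\chi_{\iota,b}(y)$ be the indicator of $|y-b/n|\leq\Delta$. With $b$ running over $\ZZ$, define
\[
S(y)=\frac1K\sum_{\substack{\iota,b\\(m,b)\leq\Lambda}}vv^*\chi_{\iota,b}(y),\qquad
s(y)=\frac1K\sum_{\substack{\iota,b\\(m,b)=1}}\chi_{\iota,b}(y).
\]
Let $w$ be the trapezoid that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write $\langle\Phi\rangle=(3y_1)^{-1}\int\Phi(y)w(y/y_1)\,dy$, which is an average.

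Apply~\eqref{eq:gallagher} and substitute $y=e^{-u}$. Our integral is then $\lesssim\langle\|\Xi\|^2\rangle$, where $\Xi(y)$ is $K^{-1}$ times a sum of $\beta(b)v$ over some of the pairs counted by $s(y)$. By the Cauchy--Schwarz inequality, $\|\Xi\|^2\leq s\,\|S\|_{\mathrm{op}}$. It is therefore enough to prove that
\begin{equation}\label{eq:Sbound}
\langle\|S\|_{\mathrm{op}}^2\rangle\lesssim1+\ell!\Lambda^3/K.
\end{equation}
Indeed, the same proof with $v=1$ and $\Lambda=1$ bounds $\langle s^2\rangle$.

We compare $S$ with the constant matrix $S_0=K^{-1}\sum_\iota2\Delta n\,vv^*$, which satisfies $\|S_0\|_{\mathrm{op}}\lesssim1$. We have $\sum_b\langle\chi_{\iota,b}\rangle=2\Delta n(1+O(N^{-1/2}))$. Only $|b|\lesssim N$ are relevant, and the number of relevant pairs with $(m,b)>\Lambda$ is $\lesssim UN/\Lambda$. Each such pair contributes $O(\Lambda/(KT))$ to the trace of the average. So $\langle S\rangle-S_0$ has trace norm $\lesssim1$. In the Hilbert--Schmidt norm, this gives
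\begin{equation}\label{eq:variance}
\langle\|S-S_0\|_{\mathrm{HS}}^2\rangle\leq\langle\|S\|_{\mathrm{HS}}^2\rangle-\|S_0\|_{\mathrm{HS}}^2+O(1)^{\ell+1}.
\end{equation}
Now expand
\[
\langle\|S\|_{\mathrm{HS}}^2\rangle=K^{-2}\sum|v\cdot v'|^2\langle\chi_{\iota,b}\chi_{\iota',b'}\rangle,
\]
and sort the terms by $h=bn'-b'n$.

\emph{Terms with $h\neq0$.} These are nonnegative, so we may drop the conditions on $(m,b)$ and $(m',b')$. We have
\[
\langle\chi_{\iota,b}\chi_{\iota',b'}\rangle=\frac1{3y_1}\Big(2\Delta-\frac{|h|}{nn'}\Big)_+\Big(w\Big(\frac b{ny_1}\Big)+O(1/T)\Big).
\]
Only $|h|\leq N^{o(1)}$ occur. There are at most $N^{2+o(1)}$ relevant terms, so the error $O(1/T)$ is negligible. Expand $|v\cdot v'|^2$ in coordinates. Each $n$ arises from at most $N^{o(1)}$ tuples, so Lemma~\ref{lem:det} applies with $Z=N^{o(1)}$ and
\[
W(b,n,n')=\Big(1-\frac{|h|}{2\Delta nn'}\Big)_+w\Big(\frac b{ny_1}\Big).
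\]
Up to an error $O(N^{-c})$, and with $g=(n,n')$, the terms in question total at most
\[
\frac1{K^2}\sum_{\iota,\iota'}|v\cdot v'|^2\sum_{\substack{h\neq0\\g\mid h}}g\Big(2\Delta-\frac{|h|}{nn'}\Big)_+
\leq\frac1{K^2}\sum_{\iota,\iota'}|v\cdot v'|^2\,4\Delta^2nn'=\|S_0\|_{\mathrm{HS}}^2.
\]
Here we bounded the sum over $h$ by the corresponding integral.

\emph{Terms with $h=0$.} Write $n=qm$ and $n'=q'm'$, and let $q/q'=q_0/q_0'$ in lowest terms. Then $b'/m'=q_0'b/(q_0m)$. The reduced denominator of this fraction divides $m'$, and $m'\ll m$. So, given $q,q',m,b$, the number of choices of $(m',b')$ is
\[
\ll\frac{(q_0'b,q_0m)}{q_0}\leq\frac{\Lambda\,(q_0,b)(q_0',m)}{q_0}.
\]
Note that $b\neq0$, and that each of $q,q_0,q_0'$ has at most $2^\ell$ divisors. The sum over $m$ and $b$ is therefore $\lesssim\Lambda XN/q_0$. For fixed $q$, the sum of $1/q_0=(q,q')/q$ over $(p_1',\dots,p_\ell')$ is at most
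\[
\frac{\ell!}q\sum_{q'\leq(2P')^\ell}(q,q')\lesssim\ell!.
\]
So there are $\lesssim\ell!\Lambda UN$ terms with $h=0$. Each is $O(\Lambda^2/(K^2T))$, and their total is $\lesssim\ell!\Lambda^3/K$.

Inserting both estimates in~\eqref{eq:variance} proves~\eqref{eq:Sbound}.
\end{proof}

\begin{proposition}[Concentration]\label{prop:few}
Let $\eps>0$ and $E\geq1$, and write $L=\log H$. There is a constant $B$ for which the following holds. Suppose that every integer in the support of $\alpha$ has a prime factor in $(L^B,H^{1/20}]$. Then there is a set $\cU$ with $\lambda(\cU)\ll N^\eps$ such that
\[
\int_{[-T,T]\setminus\cU}|D(\tau)|^2\,d\tau\ll L^{-E}.
\]
The same is true if the hypothesis is placed on $\beta$. The constants depend only on $\eps$, $E$ and $C_0$.
\end{proposition}

\begin{proof}
The two versions are equivalent under $\tau\mapsto-\tau$. By~\eqref{eq:mvt} we may assume that $L$ is large. Take $\gamma\leq1/24$ small and $B_1$ large in terms of $\eps$, and then take $B$ sufficiently large.

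\emph{Ranges of primes.} Put $L_2=L$ and $L_{j+1}=L_j^{E+2}$. Define intervals $I_j=(P_j^-,P_j^+]$ by
\[
I_1=(L^B,H^{1/20}],\qquad I_j=\big(\exp(L_j^2),\exp(L_{j+1})\big]\quad(j\geq2).
\]
Let $J$ be the least index with $P_J^-\geq(\log N)^{B_1}$. If $J=2$, then $L<(\log N)^{B_1/B}$. If $J\geq3$, then $L_{J-1}^2\ll\log\log N$. So in every case $\log P_J^+\ll(\log N)^{9/10}$.

For $2\leq j\leq J$, the sieve shows that $O(NL_j^{-E})$ integers up to $C_0N$ have no prime factor in $I_j$. By~\eqref{eq:mvt}, deleting all of them from the support of $\alpha$ costs $O(L^{-E})$. We assume that this has been done.

\emph{Factorization at level $j$.} Let $P$ run over the numbers $2^iP_j^-<P_j^+$, $i\geq0$, and put $X=N/P$. For $p\in(P,2P]$, let $\alpha_P(p,m)=\alpha(pm)$ if $p$ is the least prime factor of $pm$ in $I_j$, and let $\alpha_P(p,m)=0$ otherwise. Take a real singular value decomposition
\[
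\alpha_P(p,m)=\sum_i\sigma_ic_i(p)d_i(m),
\]
in which the vectors $P^{-1/2}c_i$ are orthonormal, and so are the vectors $X^{-1/2}d_i$. Since $0\leq\alpha_P\leq1$, each of
\[
\sum_i\sigma_i^2,\qquad\sum_i\sigma_i^2c_i(p)^2,\qquad\sum_i\sigma_i^2d_i(m)^2
\]
is at most $C_0$. For $r=1,2,4,\dots$, collect the indices $i$ with $C_0/(2r)<\sigma_i^2\leq C_0/r$. The resulting vectors $c(p)=(c_i(p))_i$ and $d(m)=(d_i(m))_i$ are $r$-systems of lengths $P$ and $X$.

Let $R=(R_i)_i$ be as in Lemma~\ref{lem:vector}, and put
\[
C_i(\tau)=\frac1P\sum_pc_i(p)p^{i\tau},\qquad Q_{P,r}=\sum_i|C_i|^2,\qquad D_{P,r}=\sum_i\sigma_iC_iR_i.
\]
The last two sums run over the class of $r$. By Bessel's inequality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:piece}
Q_{P,r}\leq1,\qquad|D_{P,r}|^2\ll r^{-1}Q_{P,r}\|R\|^2.
\end{equation}

The sum $\sum_{P,r}D_{P,r}$ differs from $D$ only by the terms with $(m,b)=1$ and $p\mid b$. Write $b=pb_1$ in these terms. They form a sum as in~\eqref{eq:mvt2}, in the variables $m\ll N/P_j^-$ and $b_1$, with $w(m)\ll1/(Nm\log(N/m))$. Their squared norm in $L^2[-T,T]$ is thus
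\[
\ll(P_j^-)^{-2}+(H\log P_j^-)^{-1}.
\]
Next, each class has at most $P$ elements, and~\eqref{eq:mvt} gives $\int_{-T}^T|R_i|^2\ll P$. Hence $\int_{-T}^T|D_{P,r}|^2\ll P^2/r$, and the terms with $r>P^4$ have total norm $O(1/P_j^-)$. Summed over $j$, these two errors contribute $O(L^{-E})$. What remains at level $j$ is a sum of $O((\log P_j^+)^2)$ terms $D_{P,r}$ with $r\leq P^4$.

\emph{The exceptional set.} Put $\gamma_j=\gamma(2-1/j)$. Call $\tau\in[-T,T]$ \emph{$j$-large} if
\begin{equation}\label{eq:large}
Q_{P,r}(\tau)>r^{1/2}P^{-\gamma_j}
\end{equation}
for some pair $(P,r)$ at level $j$. Since $Q_{P,r}\leq1$, this forces $r<P^{4\gamma}$. It follows that
\begin{equation}\label{eq:large2}
r^3\leq P^{1/2}\qquad\text{and}\qquad Q_{P,r}(\tau)>(r^3/P)^{\gamma_j}.
\end{equation}

Let $\cU$ be the set of $J$-large points. At such a point, some $C_i$ at level $J$ has $|C_i|^2\geq P^{-5\gamma}$. With $\ell=\lceil\log T/\log P\rceil$, \eqref{eq:mvt} gives
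\[
\int_{-T}^T|C_i|^{2\ell}\ll\big(T+(2P)^\ell\big)\,\ell!\,P^{-\ell}\ll(2\ell)^\ell\leq P^{2\ell/B_1}.
\]
There are at most $N^{o(1)}$ such polynomials. So $\lambda(\cU)\ll N^{o(1)}T^{5\gamma+2/B_1}\ll N^\eps$.

\emph{The remaining frequencies.} Sort the points $\tau\in[-T,T]\setminus\cU$ by the least $j$ for which $\tau$ is not $j$-large. On the $j$th set we use the factorization at level $j$.

Let $j=1$. Then $Pr^3\leq H$, so~\eqref{eq:piece} and Lemma~\ref{lem:vector} with $\ell=0$ bound the integral of $|D_{P,r}|^2$ over this set by $O(P^{-\gamma})$. The total contribution is $O(L^{4-B\gamma})$, which is acceptable.

Let $j\geq2$. Then $\tau$ satisfies~\eqref{eq:large} for one of $O((\log P_j^+)^2)$ pairs $(P',r')$ at level $j-1$. Fix this pair, and also $(P,r)$. Let $\ell\geq1$ be the least integer with $(P'/r'^3)^\ell\geq Pr^3$. By~\eqref{eq:large2}, we have $\ell\ll\log P/\log P'$ and
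\[
1\leq(Pr^3P')^{\gamma_{j-1}}Q_{P',r'}(\tau)^\ell.
\]
By~\eqref{eq:piece} and Lemma~\ref{lem:vector}, the integral of $|D_{P,r}|^2$ over these $\tau$ is at most
\[
r^{-1/2}P^{-\gamma_j}(Pr^3P')^{\gamma_{j-1}}O(1)^{\ell+1}\ell!\leq P^{-\gamma/j^2}P'\,O(1)^{\ell+1}\ell!.
\]
Now $\log P'\leq L_j\leq(\log P)/L_j$. Also,
\[
\log\big(O(1)^{\ell+1}\ell!\big)\ll\frac{\log\log P_j^+}{\log P_{j-1}^-}\log P.
\]
The fraction equals $(E+2)/B$ if $j=2$, and it equals $(E+2)^2L_{j-1}^{-2}\log L_{j-1}$ if $j\geq3$. Since $L_j\geq L^{3^{j-2}}$, and $B$ and $L$ are large, the integral is $\ll P^{-\gamma/(2j^2)}$. The levels $j\geq2$ therefore contribute
\[
\ll\sum_{j\geq2}L_j^{6(E+2)}\exp\Big(-\frac{\gamma L_j^2}{2j^2}\Big)\ll L^{-E}.\qedhere
\]
\end{proof}

Call an integer \emph{rough} if it has no prime factor in $(L^B,H^{1/20}]$. Proposition~\ref{prop:few} misses only the fractions whose numerator and denominator are both rough. These obey two sieve conditions, and the resulting exponent $2$ is what will make our final sum converge.

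\begin{lemma}\label{lem:rough}
Suppose that $\alpha$ and $\beta$ are supported on rough integers. Then
\[
\rho_{\alpha\beta}(u)\ll\Big(\frac{\log(2+L)}L\Big)^2
\]
for all $u$ outside a set of measure $O(H^{-1/2})$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large and that $x=e^u\asymp1$. The pairs counted by $\rho_{\alpha\beta}(u)$ lie in a parallelogram
\[
|b|\ll N,\qquad|a-xb|\ll H/N,
\]
whose area is $\asymp H$. Its successive minima with respect to $\ZZ^2$ satisfy $m_1m_2\asymp1/H$. If $m_1<H^{-3/4}$, then $|a-xb|\ll H^{1/4}/N$ for some integers $a$ and $0<b\ll NH^{-3/4}$. Such $x$ form a set of measure $O(H^{-1/2})$.

For all other $x$, in a reduced basis of $\ZZ^2$ the pairs lie in a box with sides $\asymp1/m_1$ and $\asymp1/m_2$. Both sides are $\gg H^{1/4}$. The condition $p\mid ab$ removes $2p-1$ of the $p^2$ residue classes modulo $p$. Selberg's sieve of level $H^{1/10}$ leaves
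\[
\ll H\prod_{L^B<p\leq H^{1/20}}\Big(1-\frac1p\Big)^2+H^{9/10}
\]
points, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We now combine the results of \S\ref{sec:cluster} and \S\ref{sec:few}. Take $N=2^k$ and $C_0=C$. On the ranges that define $\cF_k$, put
\[
\alpha(a)=\frac{N\one_A(a)}{Ca},\qquad\beta(n)=\frac{Nn\Psi(n)}C.
\]
Then $D_k=2C^2D$ and $\mu\asymp\mu_k\ll1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any bounded number of blocks contributes $O(1)$, so all indices below are assumed large. By Lemma~\ref{lem:halasz}, a subset of $\fM_k$ of measure at most $2^{\eps_0k}$ has measure $O(k^4)$. Hence $\lambda(\fM_k)\ll k^4$.

\emph{Step 1: intervals of equal length.} For $v=a/n\in\cF_k$, let $I_v$ be the interval of radius $\Psi(n)$ about $v$. Put
\[
\tilde I_v=\{x:|\log(x/v)|\leq4^{-k}\},\qquad c_v=\frac{2\Psi(n)}{\lambda(\tilde I_v)}\ll4^k\Psi(n),\qquad\tilde F_k=\sum_vc_v\one_{\tilde I_v}.
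\]
Then $\Phi_k:=F_k-\tilde F_k$ is the sum of the functions $\one_{I_v}-c_v\one_{\tilde I_v}$. Each is bounded, has integral zero, and is supported within $O(4^{-k})$ of $v$. The points of $\cF_k$ are $\gg4^{-k}$ apart. Hence $\|\Phi_k\|_2^2\ll\mu_k$, and $\int_I\Phi_k\ll4^{-k}$ for every interval $I$. This integral vanishes unless an endpoint of $I$ is within $O(4^{-k})$ of $\cF_k$.

Let $j<k$ and $v=a/n\in\cF_j$. The distance from $v$ to $\cF_k$ is at least $2^{-j-k-2}$. So if $k-j$ is large, then $\int_{I_v}\Phi_k=0$ unless $\Psi(n)\gg2^{-j-k}$. In either case $\int_{I_v}\Phi_k\ll2^{j-k}\Psi(n)$. The same bound holds for $c_v\int_{\tilde I_v}\Phi_k$. Using the Cauchy--Schwarz inequality when $k-j$ is bounded, we get $\int\Phi_j\Phi_k\ll2^{j-k}(\mu_j+\mu_k)$. Therefore $\|\sum\Phi_k\|_2^2\ll\sum\mu_k$.

\emph{Step 2: the Mellin transform.} We have
\[
g_k(\tau):=\int_\RR\tilde F_k(e^u)e^{i\tau u}\,du=\kappa_k(\tau)D_k(\tau),\qquad
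\kappa_k(\tau)=\frac{\sin(4^{-k}\tau)}{\tau\sinh(4^{-k})}.
\]
Since $|\kappa_k|\leq\min(1,4^k/|\tau|)$, \eqref{eq:mvt} gives
\begin{equation}\label{eq:tails}
\|g_k\|_2^2\ll\mu_k,\qquad\int_{|\tau|>T'}|g_k|^2\ll\mu_k4^k/T'\quad(T'\geq4^k).
\end{equation}
The transform of $\tilde F_k-M_k$ is $g_k\one_{\RR\setminus\fM_k}+e_k$, where $e_k=(\kappa_k-1)D_k\one_{\fM_k}$. The function $e_k$ is supported on $|\tau|\leq4^k$, and $e_k\ll4^{-k}(1+|\tau|)|D_k|$. So $\int|e_je_k|\ll4^{j-k}(\mu_j+\mu_k)$ for $j\leq k$, and $\|\sum e_k\|_2^2\ll\sum\mu_k$.

Fix $j<k$, and put $\ell=k-j$ and $\theta=\mu_j+\mu_k+k^{-4/3}$. By Plancherel's theorem, it remains to prove that
\begin{equation}\label{eq:goal}
\mathcal I:=\int_{\RR\setminus(\fM_j\cup\fM_k)}g_j\overline{g_k}\ll\theta\,\ell^{-13/12}.
\end{equation}
Indeed, the sum of the right side over $j<k\leq K$ is $O(1+\sum_{k\leq K}\mu_k)$.

Take $N=2^k$ and $H=\exp(\ell^{9/10})$. Then $4^j\leq T\leq4^k$ and $4^j/T\ll1/H$. By~\eqref{eq:tails}, the range $|\tau|>T$ contributes $O(\theta H^{-1/2})$ to $\mathcal I$.

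\emph{Step 3: nearby blocks.} Suppose that $\ell\leq\theta^{-1/256}$. Since $\mu_*\ll\theta$, Proposition~\ref{prop:cluster} and the Cauchy--Schwarz inequality give
\[
\mathcal I\ll\theta(\theta+1/H)^{1/128}\ll\theta\ell^{-2}.
\]

\emph{Step 4: distant blocks.} Now suppose that $\theta>\ell^{-256}$. Then every fixed negative power of $H$ is $O(\theta\ell^{-2})$. Let $B$ be given by Proposition~\ref{prop:few} with $\eps=\eps_0/2$ and $E=300$. Write
\[
D_k=D'+D''+D^\flat.
\]
Here $D'$ contains the fractions whose numerator is not rough, and $D''$ contains those whose numerator is rough and whose denominator is not. The proposition applies to both. Let $\cV$ be the part of $[-T,T]$ covered by their two exceptional sets and by $\fM_j\cup\fM_k$. Then $\lambda(\cV)\ll2^{\eps_0k/2}$.

By Lemma~\ref{lem:halasz},
\[
\int_{\cV\setminus\fM_k}|D_k|^2\leq k^{-4}\int_\cV|D_k|\ll k^{-4}.
\]
So $\cV$ contributes $\ll\theta^{1/2}k^{-2}\leq\theta\ell^{-4/3}$ to $\mathcal I$. On $[-T,T]\setminus\cV$, the terms $D'$ and $D''$ contribute $\ll\theta^{1/2}\ell^{-135}\ll\theta\ell^{-2}$. We are left with
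\[
\mathcal I^\flat=\int_{[-T,T]\setminus\cV}g_j\,\kappa_k\overline{D^\flat}.
\]

Let $\rho$ be the local density of the weight that defines $D^\flat$, and put $\eta=\ell^{-7/4}$. By Lemma~\ref{lem:rough}, $\rho\ll\eta$ outside a set of measure $O(H^{-1/2})$. Also $\rho\ll1$, and $\rho$ is supported in a bounded interval. Hence $\int\rho\ll\min(\theta,\eta)$, and~\eqref{eq:gallagher} gives
\begin{equation}\label{eq:roughL2}
\int_{-T}^T|D^\flat|^2\ll\eta\min(\theta,\eta)+H^{-1/2}.
\end{equation}
If $\ell>k/2$, then $\theta^{-1/2}\ll\ell^{2/3}$. In that case $\mathcal I^\flat\ll\theta^{1/2}\eta\ll\theta\ell^{-13/12}$, as required.

Suppose finally that $\ell\leq k/2$. We extend the integral $\mathcal I^\flat$ to the whole line. As before, adding the range $|\tau|>T$ costs $O(\theta H^{-1/2})$. Since $j\geq k/2$, Lemma~\ref{lem:halasz} applies to $\cV$ at the scale $2^j$, and it gives
\[
\int_\cV|g_j|^2\ll\mu_j\int_\cV|D_j|\ll\theta^{3/2}.
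\]
By~\eqref{eq:roughL2}, adding $\cV$ therefore costs
\[
\ll\theta^{3/4}\big(\eta^{3/4}\theta^{1/4}+H^{-1/4}\big)\ll\theta\ell^{-21/16}.
\]

The integral over the whole line is $2\pi\int\tilde F_j(e^u)\tilde F_k^\flat(e^u)\,du$, where $\tilde F_k^\flat$ is the part of $\tilde F_k$ that corresponds to $D^\flat$. Since $4^{-k}\leq1/T\leq4^{-j}$, every $v\in\cF_j$ satisfies
\[
\int_{|u-\log v|\leq4^{-j}}\tilde F_k^\flat(e^u)\,du\ll\int_{|u-\log v|\leq3\cdot4^{-j}}\rho(u)\,du.
\]
The function $\sum_{v\in\cF_j}c_v\one_{|u-\log v|\leq3\cdot4^{-j}}$ is bounded and has integral $O(\mu_j)$. So the integral over the whole line is $\ll\mu_j\eta+H^{-1/2}\ll\theta\ell^{-7/4}$. This proves~\eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

We take a random set and, on a sparse sequence of windows, give it a bias at a frequency just below $n^2$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
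For large $j$, put
\[
N_j=\exp\exp(2^j),\qquad R_j=\exp(8^j)=N_j^{o(1)},\qquad\tau_j=2^{-j}N_j^2.
\]
Fix a smooth $\phi:\RR\to[0,1]$ with support in $[-1,1]$ and integral $1$. Let $\phi_j$ be the $1$-periodization of $2^j\phi(2^ju)$. Put $\pi_0(a)=1/\log\log a$ for $a\geq16$, and $\pi_0(a)=0$ for smaller $a$. Put each $a$ into $A$ independently, with probability
\[
\pi_1(a)=\begin{cases}
\pi_0(a)\phi_j(\tau_j\log a)&\text{if }N_j\leq a\leq N_jR_j^2\text{ for some }j,\\
\pi_0(a)&\text{otherwise.}
\end{cases}
\]
Apply Hoeffding's inequality on a grid of values of $\tau$, and then the Borel--Cantelli Lemma. Almost surely, for all $n\geq2$ and $X,|\tau|\leq n^2$, the sum in~\eqref{eq:unbiased} is within $O(\sqrt X\log n)$ of its expectation. Fix such an $A$, with $\pi_1(a)>0$ for all $a\in A$.

Let $0<\delta<1$, $X\asymp n$ and $|\tau|\leq n^{2-\delta}$. We claim that replacing $\pi_1$ by $\pi_0$ changes the expectation by $O(n^{1-c})$. The windows with $N_j\leq X^{1-\delta/3}$ contain $O(X^{1-\delta/4})$ integers in all. At most one other window meets $[1,X]$. In it, expand
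\[
\phi_j(\tau_j\log a)=\sum_{m\in\ZZ}\hat\phi(2^{-j}m)\,a^{2\pi im\tau_j}.
\]
The terms with $|m|>N_j$ are negligible, and the coefficients have absolute sum $O(2^j)$. For $0<|m|\leq N_j$ we have $n\leq|\tau+2\pi m\tau_j|\leq n^5$. The claim now follows from~\eqref{eq:vdc2} and partial summation. The same tools, applied to $\pi_0$, give $f(n)\sim\varphi(n)/\log\log n$. They also give~\eqref{eq:unbiased} in the stated range, with $\eps(n)=1/\log n$.

Let
\[
B_j=\{n\in[N_jR_j,N_jR_j^2]:\operatorname{dist}(\tau_j\log n,\ZZ)\leq2^{-j}\}.
\]
Put $\Psi(n)=n^{-2}$ on $\bigcup_jB_j$, and $\Psi(n)=0$ elsewhere. The Fourier expansion above and~\eqref{eq:vdc} give
\[
\sum_{n\in B_j}\frac1n\geq2^{-j}\sum_{N_jR_j\leq n\leq N_jR_j^2}\frac{\phi_j(\tau_j\log n)}n\gg4^j.
\]
We also have $\sum_{n\in B_j}1/\varphi(n)\ll\log R_j=8^j$. By the Cauchy--Schwarz inequality, $\sum_{n\in B_j}\varphi(n)/n^2\gg2^j$. Hence $\sum_{n\in B_j}f(n)\Psi(n)\gg1$ for every large $j$, and the series diverges.

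Finally, let $x\in W^A(\Psi)$ with $x>0$. For infinitely many $j$ there are $n\in B_j$ and $a\in P_n$ with $|x-a/n|<n^{-2}$. When $j$ is large, $a$ lies in $[N_j,N_jR_j^2]$, and so $\operatorname{dist}(\tau_j\log a,\ZZ)\leq2^{-j}$. It follows that
\[
\operatorname{dist}(\tau_j\log x,\ZZ)\leq3\cdot2^{-j}
\]
for infinitely many $j$. By the Borel--Cantelli Lemma, such $x$ form a null set.
\end{proof}

\end{document}
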